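# Exact phase structure of the Walecka mean-field model with a magnetic background and a compactified dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the phase structure of the Walecka mean-field model at effective chemical equilibrium, for every value of the scalar coupling, the temperature $T$, the magnetic field $H$ and the length $L$ of an antiperiodic spatial dimension. All Landau levels are kept. We prove that the gap equation has at most three solutions and that one transition surface separates a heavy from a light phase. We give an exact criterion for the order of the transition and parametrize all critical end points. The effective mass increases with $H$ at every $T$ and $L$. Along first-order lines the critical temperature rises and the critical length falls with $H$, which reverses the trends previously reported for this system. In a strong enough field the transition is of first order for any coupling, with $T_c^4$ and $L_c^{-4}$ asymptotic to $\frac{15}{14\pi^4}(eH)^2\ln|eH|$.

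## I. INTRODUCTION

The hadronic matter formed in heavy-ion collisions is hot, small and strongly magnetized. The Walecka model [1] is among the simplest theories in which these three conditions can be studied together. At zero baryon density its nucleons become almost massless on heating, either smoothly or through a first-order transition, depending on the scalar coupling [2].

Finite-size effects without a magnetic field were computed in Refs. [3,4]. There, shortening an antiperiodic direction was found to act much like heating.

For the magnetic field, Haber, Preis and Schmitt [5] showed that the magnetized Dirac sea raises the vacuum nucleon mass. Mukherjee *et al.* [6] studied the vacuum to nuclear matter transition in weak fields. Its critical temperature rises with the field unless anomalous magnetic moments are included. In quark models, catalysis survives wide parameter scans [7], a strong field can turn a crossover into a first-order transition [8], and finite-size and magnetic effects have recently been combined [9]. The inverse catalysis seen in lattice QCD is attributed to a sea-quark effect on the gluon fields [10], which the present model does not contain.

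The closest work is that of Abreu and Nery [11], who treated the Walecka model with both a field and a compact dimension. From numerical solutions at two couplings they reported catalysis at low temperature, inverse catalysis at high temperature, and a critical length $L_c$ that grows with the field. They also found a crossover that becomes discontinuous in a strong field.

These phase diagrams rest on numerical solutions at selected parameters. They leave open how many phases and transitions the model can have, and which trends hold throughout its parameter space. In this work we answer these questions for the model of Ref. [11].

Theorem 1 excludes inverse catalysis. Its proof is elementary, and it confirms the usual expectation for mean-field models [7,12]. Theorems 2–4 are the main results and, to our knowledge, are new. They classify the solutions of the gap equation, establish that the transition is unique, and locate it in strong fields. No numerical solution of the gap equation is used.

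Section II derives the thermodynamic potential and states the properties of its kernel that we need. Section III obtains the phase structure, and Section IV contains the conclusions. Three lemmas are proved in the Appendices.

## II. THE FORMALISM

We consider $N_f$ Dirac fields of mass $m>0$ and charge $e$, with

$$
\mathcal L=\bar\psi\left[i\gamma^\mu(\partial_\mu+ieA_\mu+ig_\omega\omega_\mu)-m+g_\sigma\sigma\right]\psi+\tfrac12\left(\partial_\mu\sigma\partial^\mu\sigma-m_\sigma^2\sigma^2\right)-\tfrac14W_{\mu\nu}W^{\mu\nu}+\tfrac12m_\omega^2\omega_\mu\omega^\mu ,
$$

where $W_{\mu\nu}=\partial_\mu\omega_\nu-\partial_\nu\omega_\mu$. The uniform field $H$ points along $x_3$. This direction has length $L$ and antiperiodic boundary conditions. The meson fields are replaced by constants. The effective chemical potential is zero, so $\langle\omega^0\rangle=0$. We write

$$
M=m-g_\sigma\langle\sigma\rangle,\qquad b=|eH|,\qquad \beta=\frac1T,\qquad C=\frac{g_\sigma^2}{m_\sigma^2},\qquad \kappa=\frac{N_fC}{4\pi^2},\qquad \Lambda=\sqrt{T^2+L^{-2}} .
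$$

We assume $\kappa>0$ and $\Lambda>0$. Either $T=0$ or $L=\infty$ is allowed.

The fermion determinant contributes to the potential density the term

$$
-\frac{N_fb}{2\pi\beta L}\sum_{n,l\in\mathbb Z}\sum_{\nu\ge0}(2-\delta_{\nu0})\ln\left[\frac{(2n+1)^2\pi^2}{\beta^2}+\frac{(2l+1)^2\pi^2}{L^2}+2\nu b+M^2\right].
$$

In the proper-time representation [13] the Landau levels sum to $\coth(bs)$. After Poisson summation over $n$ and $l$, the term becomes $\frac{N_f}{8\pi^2}\int_0^\infty ds\,s^{-3}e^{-sM^2}w(s)$, where

$$
w=\varphi\,\Theta,\qquad \varphi=bs\coth(bs),\qquad \Theta=\Theta_\beta\Theta_L. \tag{1}
$$

For a period $a$, with $v=a^2/4s$ and $y=\pi^2s/a^2$, Jacobi's identities give

$$
\Theta_a=\sum_{n\in\mathbb Z}(-1)^ne^{-n^2v}=\prod_{n\ge1}\frac{1-e^{-nv}}{1+e^{-nv}}=4\sqrt{\frac y\pi}\sum_{j=1,3,\dots}e^{-j^2y}. \tag{2}
$$

The product shows that $0<\Theta_a<1$ and that $\Theta_a$ increases strictly with $a$. We set $\Theta_\infty=1$.

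As in Refs. [5,11], we omit the vacuum energy of the field-free infinite system and keep the field-dependent sea term. This replaces $w$ by $w-1$. The remaining divergence is independent of $M$ and disappears when the value at $M=0$ is subtracted. The potential density $U$ is then given by

$$
C\,U(M)=\frac{M^2}{2}-mM+\frac\kappa2\int_0^\infty\frac{ds}{s^3}\left(1-e^{-sM^2}\right)(1-w). \tag{3}
$$

Hence $CU'=h-m$, and the gap equation is

$$
h(M)\equiv M+\kappa M\int_0^\infty\frac{ds}{s^2}\,e^{-sM^2}(1-w)=m. \tag{4}
$$

We have $U(-M)>U(M)$ for $M>0$, $U'(0)<0$ and $U(\infty)=\infty$. Global minimizers therefore exist and are positive. We denote them by $M_*$ and restrict attention to $M>0$.

Term-by-term integration puts the scalar density $\rho_s=(h-M)/C$ in its familiar form,

$$
\rho_s=-\frac{N_fbM}{2\pi^2}\left[F_6\!\left(\frac{M^2}{2b}\right)+\sum_{\nu\ge0}(2-\delta_{\nu0}){\sum_{n,l}}'(-1)^{n+l}K_0\!\left(d_{nl}\sqrt{M^2+2\nu b}\right)\right]. \tag{5}
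$$

Here $d_{nl}^2=n^2\beta^2+l^2L^2$, the prime omits $(0,0)$, and $F_6(z)=\ln[\Gamma(z)/\sqrt{2\pi}]-(z-\frac12)\ln z+z$.

The sea term agrees with Eq. (28a) of Ref. [5]. The scalar density printed in Ref. [11] differs from Eq. (5): relative to the Bessel series, $F_6$ has half the magnitude and the opposite sign, and the overall factor $M$ is absent. We return to this in Sec. III B.

Let $D=s\,\partial_s$ and define

$$
p=D\ln\varphi\in[0,1),\qquad E_a=-D\ln\Theta_a\ge0,\qquad E=E_\beta+E_L .
$$

The following two properties of the kernel are proved in Appendices A and B.

**Lemma 1.** *The function $R=s^{-3/2}(1-w)$ is positive exactly on a half-line $(s_0,\infty)$, with $s_0\ge0$. It has only one critical point there, which is a maximum.*

**Lemma 2.** *For $0<a\le\infty$ and $0<a_2<a_1\le\infty$, the positive function $Q=s^{-3/2}\varphi\,\Theta_a(\Theta_{a_1}-\Theta_{a_2})$ has only one critical point, which is a maximum.*

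Both $R$ and $Q$ tend to zero as $s\to0$ and as $s\to\infty$.

To pass from $s$ to $x=M^2$ we use Descartes' rule for Laplace transforms [14]. It states that the number of zeros of $\int_0^\infty e^{-sx}f(s)\,ds$ in its open interval of convergence, counted with multiplicity, is at most the number of sign changes of $f$. It has the following consequence.

**(D)** *Let $f=R$ or $Q$, let $\alpha>0$, and put $\hat f(x)=x^\alpha\int_0^\infty s^{\alpha-1}e^{-sx}f\,ds$. Any critical point of $\hat f$ at which $\hat f>0$ is its unique global maximum and is nondegenerate.*

To see this, write the critical value as $c\,\Gamma(\alpha)$ with $c>0$. The function $f-c$ changes sign at most twice. So the critical point is the only zero of $\hat f-c\,\Gamma(\alpha)$, and it is exactly double. Since $\hat f\to0$ at both ends, $\hat f$ is smaller everywhere else.

## III. PHASE STRUCTURE AND COMMENTS

We first prove the results that hold for every value of $LT$. We then apply them to the bulk and to the compactified system.

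### A. General properties

**Theorem 1.** *The equilibrium mass $M_*$ increases strictly with $b$ and with $L$, and decreases strictly with $T$. This holds for any choice of global minimizer, and so also across first-order transitions.*

*Proof.* We use the standard monotone comparison of minimizers [15]. Let state 2 have larger $b$, $L$ or $\beta$ than state 1. Equations (1) and (2) give $w_2>w_1$, and hence $h_2<h_1$. Thus $U_2-U_1$ is strictly decreasing in $M$.

Let $M_1$ and $M_2$ be minimizers. Adding $U_1(M_1)\le U_1(M_2)$ and $U_2(M_2)\le U_2(M_1)$ gives $M_2\ge M_1$. Equality would require $h_1(M_1)=h_2(M_1)=m$, which is impossible. ∎

Only $U_2-U_1$ entered the argument. The theorem therefore survives the addition of scalar self-interactions or of the omitted vacuum term, provided that positive minimizers exist. The statement about $b$ also holds with neutral fermions added, and with periodic boundary conditions, for which $\Theta_L$ is again positive.

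**Theorem 2.** *There is a mass $M_i(T,L,b)$, independent of $m$ and $\kappa$, with the following properties.*

*(a) For some $M_0\in(M_i,\infty]$, we have $h''<0$ on $(0,M_i)$ and $h''>0$ on $(M_i,M_0)$. Moreover, $h>Mh'$ holds exactly for $M<M_0$.*

*(b) The gap equation has at most three solutions, counted with multiplicity.*

*(c) If $U$ has two local minima $M_-<M_+$, then $M_-<M_i<M_+$ and $h'(M_i)<0$. In that case $h'>0$ on $(0,M_-]$ and on $[M_+,\infty)$.*

*Proof.* (a) Define $J(x)=x^{3/2}\int_0^\infty s^{1/2}e^{-sx}R\,ds$. Equation (4) gives

$$
h-Mh'=2\kappa J(M^2),\qquad h''=-4\kappa J'(M^2). \tag{6}
$$

Since $w\to0$ at large $s$, $J$ is positive for small $x$. By Lemma 1 and Descartes' rule it has at most one zero, which is simple. Call this zero $M_0^2$, with $M_0=\infty$ if there is none. The function $J$ vanishes at both ends of $(0,M_0^2)$. By (D) it has exactly one critical point $M_i^2$ in that interval, a nondegenerate maximum. Equation (6) now gives (a).

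(b) We have

$$
\frac{m-h}{M}=-1+\int_0^\infty ds\,s^{-1/2}e^{-sx}\left(\frac m{\sqrt\pi}-\kappa R\right).
$$

By Lemma 1 the integrand changes sign at most twice. The $x$ derivative of the right side therefore has at most two zeros, and Rolle's theorem gives (b).

(c) There are three simple roots $M_-<M_u<M_+$, with $h'(M_\pm)>0>h'(M_u)$. At $M_u$ we have $h>Mh'$, so $M_u<M_0$.

On $(0,M_0)$, $h'$ decreases up to $M_i$ and then increases. This forces $M_-<M_i<M_+$ and $h'(M_i)\le h'(M_u)<0$. It also gives $h'>0$ for $M\le M_-$ and for $M_+\le M<M_0$. For $M\ge\max(M_+,M_0)$ we have $Mh'\ge h\ge m$. ∎

We call a state *heavy* if all its global minimizers exceed $M_i$, and *light* if all lie below $M_i$. Both sets are open, because $M_i$ is continuous and limits of minimizers are minimizers. The remaining states are *transition points*. By Theorem 2 they are of three kinds:

| Condition at the transition point | Global minimizers | Nature |
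|---|---|---|
| $h'(M_i)<0$ | two, on opposite sides of $M_i$ | first order |
| $h'(M_i)=0$ | $M_i$ only | critical end point |
| $h'(M_i)>0$ | $M_i$ only | crossover |

Every discontinuity of $M_*$ belongs to the first row. The position of a crossover is a matter of convention. Ours places it at the local maximum of the susceptibility $\partial M_*/\partial m=1/h'$ as a function of $m$.

One more fact is needed. It is proved in Appendix C.

**Lemma 3.** *$M_i<\pi\Lambda$, and $M_i$ decreases strictly with $b$ at fixed $T$ and $L$.*

**Theorem 3.** *For every coupling the following statements hold.*

*(a) At fixed $b$ and $LT\in[0,\infty]$ there is exactly one transition point, $\Lambda=\Lambda_c(b,LT)$. The system is heavy below it and light above it. The function $\Lambda_c$ increases strictly with $b$.*

*(b) At fixed $T$ and $L$ there is at most one transition point in $b$.*

*(c) At fixed $b$ and $L$ there is at most one first-order temperature $T_c$. At fixed $b$ and $T$ there is at most one first-order length $L_c$. Wherever they exist and are positive and finite, they satisfy, for $b>0$,*

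$$
\left.\frac{\partial\ln T_c}{\partial\ln b}\right|_L=\frac{\int p\,d\mu}{2\int E_\beta\,d\mu}>0,\qquad
\left.\frac{\partial\ln L_c}{\partial\ln b}\right|_T=-\frac{\int p\,d\mu}{2\int E_L\,d\mu}<0, \tag{7}
$$

*where $d\mu=s^{-3}\big(e^{-sM_-^2}-e^{-sM_+^2}\big)w\,ds$.*

*Proof.* By Theorem 1 and Lemma 3, $M_*-M_i$ increases strictly with $b$. This proves (b).

For (a), dimensional analysis gives $M_i=\Lambda\,\xi_i(b/\Lambda^2,LT)$. By Lemma 3, $\xi_i$ is less than $\pi$ and decreases in its first argument. At fixed $b$ and $LT$, $M_i$ therefore increases from $0$ to $\infty$ with $\Lambda$, while $M_*$ decreases. The heavy and light sets are thus nonempty open intervals separated by one point. Raising $b$ makes that point heavy, so $\Lambda_c$ increases.

For (c), suppose that first-order transitions occur at $T_1<T_2$. Theorem 1 orders the roots of the two gap equations as

$$
M_u^{(2)}<M_+^{(2)}<M_-^{(1)}<M_u^{(1)} .
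$$

By Theorem 2(c), $h_2'<0<h_1'$ at $M_u^{(2)}$, and $h_1'<0<h_2'$ at $M_u^{(1)}$. The positive function $h_2-h_1$ then has a local minimum between these two points. However,

$$
h_2-h_1=\kappa\,x^{1/2}\int_0^\infty ds\,s^{-1/2}e^{-sx}Q ,
$$

with $Q$ as in Lemma 2 for $a=L$ and $a_j=1/T_j$. This contradicts (D). Exchanging $\beta$ and $L$ proves the claim for $L_c$.

Both coexisting minima are nondegenerate, so we may differentiate the condition $\int_{M_-}^{M_+}(h-m)\,dM=0$. The endpoint terms vanish, and

$$
d\ln w=p\,d\ln b-2E_\beta\,d\ln T+2E_L\,d\ln L .
$$

Integration over $M$ gives $\int (d\ln w)\,d\mu=0$, which is Eq. (7). ∎

The critical end points can be listed explicitly. Write $h=M+\kappa\Lambda^3r(\xi)$ with $\xi=M/\Lambda$. The function $r$ depends only on $b/\Lambda^2$ and $LT$. The conditions $h(M_i)=m$ and $h'(M_i)=0$ become

$$
\kappa\Lambda^2=-\frac1{r'(\xi_i)},\qquad
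\kappa m^2=\mathcal G\!\left(\frac b{\Lambda^2},LT\right)\equiv\left.\frac{(r-\xi r')^2}{(-r')^3}\right|_{\xi_i}. \tag{8}
$$

These equations always have a solution with $\kappa,m>0$. First, $r-\xi r'>0$ at $\xi_i$ by Eq. (6). Second, $r'(\xi_i)<0$, because $r'$ increases on $(\xi_i,\xi_0)$, where $\xi_0=M_0/\Lambda$, towards a nonpositive value. If $\xi_0=\infty$, this value is zero. Otherwise it is $r(\xi_0)/\xi_0$, which is negative since $r/\xi$ increases to zero beyond $\xi_0$.

For such a solution $M_i$ is a triple root, and hence the only root, of the gap equation. Equation (8) therefore gives exactly the critical end points of the model.

We next locate the transition in strong fields. Define

$$
S(T,L)={\sum_{n,l}}'\frac{(-1)^{n+l+1}}{(n^2\beta^2+l^2L^2)^2},\qquad \ell=\ln(\kappa b).
$$

**Theorem 4.** *Fix $m$ and $\kappa$. For all sufficiently large $b$, the transition is of first order for every $LT$. It lies at*

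$$
48\,S(T,L)=b^2\left[\ell-\tfrac12\ln\ell+O(1)\right], \tag{9}
$$

*where the error is uniform in $LT$.*

*Proof.* Write $CU/\kappa=(x/2-mM)/\kappa+P(x)-B(x)$, with

$$
P=\frac12\int_0^\infty\frac{ds}{s^3}(1-e^{-sx})(1-\Theta),\qquad
B=\frac12\int_0^\infty\frac{ds}{s^3}(1-e^{-sx})(\varphi-1)\Theta .
$$

For $a=\min(\beta,L)$ we have $\Theta_a^2\le\Theta\le\Theta_a$ and $1\le a\Lambda\le\sqrt2$. Thus $1-\Theta=O(s^3\Lambda^6)$ and $\Theta=O(e^{-s\Lambda^2})$, uniformly in $LT$. The function $P$ increases to $8S$, with $8S-P=O(\Lambda^6/x)$. Both $S$ and $P(\Lambda^2)$ lie between positive constants times $\Lambda^4$.

At fixed $LT$, vary $\Lambda$ over the window $b^2\ell/2\le48S\le2b^2\ell$. There $\Lambda^4$ is of order $b^2\ell$. We have $\varphi-1=b^2s^2/3+O(b^4s^4)$ and $\int|\Theta-e^{-s\Lambda^2}|\,ds/s=O(1)$. Frullani's integral then gives, uniformly in $x$,

$$
B=\frac{b^2}6\ln\left(1+\frac x{\Lambda^2}\right)+O(b^2).
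$$

There are three ranges of $x$.

1. For $x\le\Lambda^2$, the minimum of $CU/\kappa$ is nonpositive and $O(b^2)$.
2. For $\Lambda^2\le x\le\ell\Lambda^2$, $P$ is of order $b^2\ell$ while $B=O(b^2\ln\ell)$. Hence $U>0=U(0)$, and no global minimizer lies in this range.
3. For $x\ge\ell\Lambda^2$ we have $P=8S+O(b^2)$. Rescaling $x$ by $\kappa b^2$ shows that the minimum of $CU/\kappa$ is
$$
8S-\frac{b^2}6\ln\frac{\kappa b^2}{\Lambda^2}+O(b^2)=8S-\frac{b^2}6\left(\ell-\tfrac12\ln\ell\right)+O(b^2).
$$

The global minimum lies in range 3 at the lower end of the window and in range 1 at the upper end. The corresponding two sets of $\Lambda$ are closed and cover the window, so they meet. At a common point two minima coexist, and equating their values gives Eq. (9). By Theorem 3(a) this is the only transition. ∎

### B. System without spatial boundaries

For $L=\infty$ we have $\Lambda=T$. By Theorem 3(a) there is one transition temperature for each field. It increases strictly with the field over the whole range $0\le b<\infty$, whatever the order of the transition.

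At $b=0$ the coupling threshold studied numerically in Refs. [2,3] has an exact expression. The transition is of first order if and only if

$$
g_\sigma^2>\frac{4\pi^2m_\sigma^2}{N_fm^2}\,\mathcal G(0,\infty), \tag{10}
$$

where $r(\xi)=8\xi^2\sum_{n\ge1}(-1)^{n+1}K_1(n\xi)/n$ and $\xi_i$ is its unique inflection point.

To prove this, put $k=\kappa T_c^2$ and $k_c=-1/r'(\xi_i)$. The transition is of first order exactly when $k>k_c$. At $b=0$ we have $r>0$ and $M_0=\infty$, so $\xi+k_cr(\xi)$ is nondecreasing.

- If $k\le k_c$, then $m/T_c=\xi_i+kr(\xi_i)\le\xi_i+k_cr(\xi_i)$. Hence $\kappa m^2\le\mathcal G$.
- If $k>k_c$, then $m/T_c=\xi_++kr(\xi_+)>\xi_i+k_cr(\xi_i)$, where $\xi_+=M_+/T_c$. Hence $\kappa m^2>\mathcal G$.

The same argument applies at any fixed $LT$, with threshold $\mathcal G(0,LT)$.

In the bulk $S=7\pi^4T^4/360$, so Theorem 4 gives

$$
T_c^4=\frac{15\,b^2}{14\pi^4}\left[\ln(\kappa b)-\tfrac12\ln\ln(\kappa b)+O(1)\right]. \tag{11}
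$$

The field-induced discontinuity found in Ref. [11] for $g_\sigma=5$ thus occurs for every coupling, however weak.

The inverse catalysis reported there is excluded by Theorem 1. It can, however, be produced by giving the sea term too little weight. Multiply $F_6$ in Eq. (5) by a factor $\chi$. Then

$$
h=h|_{b=0}+\frac{\kappa b^2}{3M}\left[1-\chi-\int_0^\infty dt\,e^{-t}\,\Theta(t/M^2)\right]+O(b^4).
$$

The integral falls from $1$ to $0$ as $\Lambda/M$ grows. At a nondegenerate minimum the mass shifts by $-\delta h/h'$. Every $0<\chi<1$ therefore gives catalysis at low temperature and inverse catalysis at high temperature, which is the pattern of Ref. [11]. We cannot tell which expression was used for the plots in that work, but the fermion determinant requires $\chi=1$.

### C. System with a compactified spatial dimension

At fixed $T$ and $b$, reducing $L$ lowers $M_*$. This proves, for all parameters, the trend observed in Refs. [3,4,11].

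By Theorem 3(c) the mass jumps at most once as $L$ decreases. The first-order critical length is therefore single valued. By Eq. (7) it *decreases* with the field along every first-order line, contrary to Ref. [11]. A stronger field and a smaller size always act in opposite directions.

Now fix $T$ and take $b$ large. By Theorem 4 the system is heavy at large $L$ and light at small $L$, and every transition point between them is of first order. There is thus exactly one. Since $L_cT\to0$, we have $S=7\pi^4/(360L_c^4)$ up to exponentially small terms, and

$$
L_c^{-4}=\frac{15\,b^2}{14\pi^4}\left[\ln(\kappa b)-\tfrac12\ln\ln(\kappa b)+O(1)\right]. \tag{12}
$$

The leading coefficient does not depend on $T$, $m$, $N_f$ or $g_\sigma$. By the symmetry $\beta\leftrightarrow L$, Eq. (11) also holds at every fixed finite $L$.

## IV. CONCLUSIONS

We have derived the phase structure of the magnetized and compactified Walecka model at effective chemical equilibrium, for all couplings and without truncating any sum. At most two minima compete. One surface, $\Lambda=\Lambda_c(b,LT)$, separates the heavy and light phases. The sign of $h'(M_i)$ fixes the order of the transition on it, and Eq. (8) gives all its critical end points. The magnetic field always favours the heavy phase, and a strong field makes the transition first order, at the position given by Eq. (9).

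Theorems 2–4 concern the potential (3). They assume homogeneous mean fields, equally charged fermions, antiperiodic boundary conditions and no anomalous magnetic moments. Equations (9), (11) and (12) describe the model at fields beyond the range where pointlike nucleons are realistic. Finite density and anomalous moments can change the direction of the magnetic effect [5,6] and need a separate analysis.

## APPENDIX A: PROOF OF LEMMA 1

**1. The magnetic factor.** With $u=bs$,

$$
\varphi-1=\sum_{k\ge1}\frac{2u^2}{u^2+k^2\pi^2}. \tag{A1}
$$

Termwise, $D\varphi\le2(\varphi-1)$. Hence

$$
p\le2\left(1-\frac1\varphi\right),\qquad \ln\varphi\ge-\ln\left(1-\frac p2\right)\ge\frac p2. \tag{A2}
$$

With $t=2u$, differentiation gives

$$
p=1-\frac t{\sinh t},\qquad Dp=\frac{t^2\cosh t-t\sinh t}{\sinh^2t}=(1-p)(p+2\varphi-2). \tag{A3}
$$

It follows that

$$
\frac{d\ln\varphi}{dp}=\frac p{Dp}=\frac{\sinh^2t-t\sinh t}{t^2\cosh t-t\sinh t}.
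$$

The coefficients of $t^{2k}/(2k)!$ in the numerator and denominator are $2^{2k-1}-2k$ and $4k(k-1)$, for $k\ge2$. They are positive and their ratio increases with $k$, so the quotient increases with $t$ [16]. Thus $\ln\varphi$ is a convex function of $p$.

At $t=3$ we have $p=0.7005$, $\ln\varphi=0.5051$ and slope $1.161$. The tangent there is a lower bound for $\ln\varphi$. It exceeds $0.388$ at $p=3/5$ and $0.852$ at $p=1$.

**2. One theta factor.** Put $A_a=-\ln\Theta_a$. By the product in Eq. (2), $A_a$ is a power series in $e^{-v}$ with nonnegative coefficients and first term $2e^{-v}$. Therefore

$$
E_a\ge vA_a\ge2ve^{-v}. \tag{A4}
$$

Taking averages over odd $j$ with weights $e^{-j^2y}$, the last form in Eq. (2) gives

$$
E_a=y\langle j^2\rangle-\tfrac12\ge y-\tfrac12,\qquad DE_a=E_a+\tfrac12-y^2\,\mathrm{Var}(j^2)\le E_a+\tfrac12. \tag{A5}
$$

The function $c=A_a-E_a+\frac12\ln(1+2E_a)$ satisfies

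$$
Dc=\frac{E_a(1+2E_a-2DE_a)}{1+2E_a}\ge0 .
$$

Its limit as $s\to\infty$ is $c_0=\frac12\ln(\pi e/8)<0.033$. Hence

$$
A_a\le E_a-\tfrac12\ln(1+2E_a)+c_0. \tag{A6}
$$

We claim that $E_a>2(1-\Theta_a)$ for finite $a$. This is clear if $E_a\ge2$. If $E_a<\frac12$, then $y<1$ and $v=\pi^2/4y>2$, so Eq. (A4) applies. If $\frac12\le E_a<2$, Eq. (A6) gives

$$
\ln\frac{\Theta_a}{1-E_a/2}\ge\tfrac12\ln(1+2E_a)-E_a-\ln\left(1-\frac{E_a}2\right)-c_0 .
$$

The right side exceeds $0.1$ at $E_a=\frac12$. Its derivative, $(2E_a^2-2E_a+1)/[(1+2E_a)(2-E_a)]$, is positive. This proves the claim.

**3. Two theta factors.** Since $1-\Theta\le(1-\Theta_\beta)+(1-\Theta_L)$, the claim gives

$$
E>2(1-\Theta). \tag{A7}
$$

We also have

$$
-\ln\Theta\le E-\tfrac12\ln(1+2E)+c_0\qquad\text{if }E\ge\tfrac12. \tag{A8}
$$

With one finite period this is Eq. (A6). Otherwise, label the periods so that $E_1\ge E_2$. Then $E_1\ge\frac14$, and there are two cases.

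- If $v_2\ge3$, then $E_2-A_2\ge\frac23E_2\ge\frac12\ln\frac{1+2E}{1+2E_1}$. Combining this with Eq. (A6) for the first period gives (A8).
- If $v_2<3$, then $E_2\ge\min(\frac12,6e^{-3})>\frac14$, by Eq. (A5) for $v_2\le\pi^2/4$ and by Eq. (A4) otherwise. Thus $\frac{(1+2E_1)(1+2E_2)}{1+2E}\ge\frac98>e^{2c_0}$. Adding the two inequalities (A6) gives (A8).

**4. Critical points of $R$.** Put $Z=-D\ln w=E-p$. Equations (A2) and (A7) give

$$
Z>\frac{2(1-w)}\varphi. \tag{A9}
$$

So $w$ can meet the value $1$ only with negative slope. Since $w\to0$ at infinity, the set where $R>0$ is a half-line.

At a critical point in this set, $Z=\frac32(w^{-1}-1)>0$. Equation (A9) then gives $\Theta<\frac34$, and Eq. (A7) gives $E>\frac12$. Using $DE\le E+1$, we find at that point

$$
\frac{s^{3/2}}w\,D^2R=DZ-Z^2-\tfrac32Z\le1+p-Dp-Z^2-\tfrac12Z. \tag{A10}
$$

Let $\bar Z=\max(\frac45,\,p+\frac15)$. We show that the right side is nonpositive at $Z=\bar Z$, and then that $Z>\bar Z$.

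For $p\le\frac35$, Eqs. (A2) and (A3) give

$$
1+p-Dp\le1+\frac{p(4p-2-p^2)}{2-p}<1.04=\bar Z^2+\tfrac12\bar Z .
$$

For $p\ge\frac35$ we have $\varphi\ge\frac{10}7$, and so

$$
1+p-Dp\le p^2+\tfrac67p+\tfrac17<p^2+0.9\,p+0.14=\bar Z^2+\tfrac12\bar Z .
$$

It remains to prove $Z>\bar Z$. At the critical point $-\ln\Theta=\ln\varphi+\ln(1+2Z/3)$. Equation (A8) therefore reads

$$
F(Z)\equiv\tfrac12\ln(1+2Z+2p)+\ln\left(1+\tfrac23Z\right)-Z-p+\ln\varphi\le c_0. \tag{A11}
$$

We know that $Z>\underline Z\equiv\max(0,\frac12-p)$. At fixed $p$ and $\varphi$, $F$ is concave in $Z$. It thus suffices to check that $F>c_0$ at $\underline Z$ and at $\bar Z$.

- **At $\underline Z$, with $p\le\frac12$.** Use $\ln(1+2Z/3)\ge Z/2$ and $\ln\varphi\ge p/2$. Then $F\ge\frac12\ln2-\frac14>0.09$.
- **At $\underline Z$, with $p\ge\frac12$.** Here $F\ge\frac12[\ln(1+2p)-p]\ge\frac12(\ln3-1)>0.049$.
- **At $\bar Z$, with $p\le\frac35$.** Use $\ln\varphi\ge-\ln(1-p/2)$. The resulting bound has $p$ derivative $(2.6+2p)^{-1}+(2-p)^{-1}-1$. This is convex and negative at both endpoints, so the bound is smallest at $p=\frac35$. There it exceeds $0.05$.
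- **At $\bar Z$, with $p\ge\frac35$.** Replace $\ln\varphi$ by the tangent from step 1. The resulting bound is concave in $p$ and exceeds $0.08$ at $p=\frac35$ and at $p=1$.

Hence $Z>\bar Z$, and Eq. (A10) gives $D^2R<0$. Every critical point on the half-line is a strict maximum, so there is exactly one. ∎

## APPENDIX B: PROOF OF LEMMA 2

**1. Log-concavity.** Regard $f=-D\Theta_a>0$ as a function of $\tau=\ln(s/a^2)$, and let $\lambda=D\ln f$. We first show that

$$
D\lambda\le-2. \tag{B1}
$$

For $v\ge2$, write $f=2ve^{-v}X$, with $X=1+\sum_{n\ge2}(-1)^{n+1}n^2e^{-kv}$ and $k=n^2-1$. Then

$$
D^2X=\sum_{n\ge2}(-1)^{n+1}n^2\,kv(kv-1)e^{-kv}<0,
$$

because the terms alternate and decrease in magnitude. Thus $D\lambda=-v+D^2\ln X\le-2$.

For $v\le2$ we have $y>1.23$. With $k=j^2-1$ and $\eta=y/(y-\frac12)<1.7$,

$$
f=4\sqrt{\frac y\pi}\left(y-\tfrac12\right)e^{-y}(1+\epsilon),\qquad \epsilon=\sum_{j=3,5,\dots}(1+k\eta)e^{-ky}.
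$$

The factors preceding $1+\epsilon$ contribute $-y-y/[2(y-\frac12)^2]$ to $D\lambda$. The maximum of this expression is $-\frac94$, reached at $y=\frac32$.

From $D\eta=-\eta(\eta-1)$ we get $|D\eta|<1.2$ and $D^2\eta<2.9$. Therefore

$$
D^2\epsilon\le\sum_j\left[2.9k+2.4k^2y+(1+1.7k)k^2y^2\right]e^{-ky}\le\sum_j2(ky)^3e^{-ky}<0.11 .
$$

Since $D^2\ln(1+\epsilon)\le D^2\epsilon/(1+\epsilon)$, Eq. (B1) follows.

The tail integral of a log-concave function is log-concave [17]. Applied to $\Theta_a=\int_\tau^\infty f$, this gives $DE_a\ge0$.

**2. The difference of theta factors.** Let $G=\Theta_{a_1}-\Theta_{a_2}=\int_{\tau_1}^{\tau_2}f\,d\tau$, with $\tau_j=\ln(s/a_j^2)$. Subscripts denote values at the endpoints, and terms at $\tau_1=-\infty$ vanish. Put $\gamma=D\ln G=(f_2-f_1)/G$. We claim that

$$
-D\gamma\ge\min(1,\gamma)\qquad\text{whenever }\gamma>0. \tag{B2}
$$

Since $\gamma$ is the $f$-weighted mean of $\lambda$ on the interval, $\lambda_2<\gamma<\lambda_1$. Hence

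$$
-D\gamma=\frac{f_2(\gamma-\lambda_2)+f_1(\lambda_1-\gamma)}G\ge\frac{f_2}G(\gamma-\lambda_2)\ge\gamma(\gamma-\lambda_2). \tag{B3}
$$

Let $\Phi(\tau)=\int_{\tau_1}^\tau f$, and let $f_{\max}$ be the maximum of $f$ on the interval. Integration by parts and Eq. (B1) give

$$
G(\gamma-\lambda_2)=\int_{\tau_1}^{\tau_2}\Phi\,(-D\lambda)\,d\tau\ge2\int_0^G\frac{\Phi\,d\Phi}f\ge\frac{G^2}{f_{\max}} .
$$

Thus $-D\gamma\ge f_2/f_{\max}$. If $\lambda_2\ge0$, this ratio equals $1$.

If $\lambda_2<0$, then $f_{\max}\le f_2+|\lambda_2|G\le f_2(\gamma-\lambda_2)/\gamma$. Hence $-D\gamma\ge\gamma/(\gamma-\lambda_2)$. Multiplying by Eq. (B3) gives $-D\gamma\ge\gamma$. This proves (B2).

**3. The magnetic factor.** We need

$$
Dp<1,\qquad p+Dp<\tfrac32. \tag{B4}
$$

Both are trivial at $b=0$. For $b>0$ the first follows from Eq. (A3) by comparing Taylor coefficients, since $2^{2k-1}\ge4k(k-1)$. The second is equivalent to the positivity of

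$$
\sinh^2t-2t^2\cosh t+4t\sinh t=3t^2-\frac{t^6}{180}+\frac{t^8}{840}+\dots
$$

All omitted coefficients are positive. The negative term is dominated by the first term when $t^2\le5$, and by the third when $t^2\ge5$.

**4. Critical points of $Q$.** At such a point $\gamma=\frac32-p+E_a\ge\frac32-p>0$. Equations (B2) and (B4) give

$$
D^2\ln Q=Dp-DE_a+D\gamma\le Dp-\min\left(1,\tfrac32-p\right)<0 .
$$

Every critical point is a strict maximum, so there is exactly one. ∎

## APPENDIX C: PROOF OF LEMMA 3

**1. Zero field.** At $b=0$, $J$ is positive and equals $2M^3\sum'(-1)^{n+l+1}K_0(Md_{nl})$. Thus

$$
\frac{dJ}{dM}=-2M^2{\sum_{n,l}}'(-1)^{n+l+1}\mathcal K(Md_{nl}),\qquad \mathcal K(z)=zK_1(z)-3K_0(z).
$$

We show that the sum is positive at $M=\pi\Lambda$.

The ratio $K_1/K_0$ exceeds $1$ and decreases. Hence $\mathcal K>0$ for $z\ge3$, and $\mathcal K'=3K_1-zK_0$ changes sign once, from positive to negative. Standard values of the Bessel functions [18] give

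$$
\mathcal K(\pi)=0.0180,\qquad \mathcal K(\sqrt2\pi)=0.0131,\qquad \mathcal K(2\pi)=0.00345 .
$$

So $\mathcal K>0.013$ on $[\pi,\sqrt2\pi]$, and $\mathcal K$ decreases beyond that interval.

By symmetry we may take $\beta\le L$. The arguments $z_{nl}=\pi\Lambda d_{nl}$ satisfy $\pi\le z_{10}\le\sqrt2\pi\le z_{01}$. The Cauchy–Schwarz inequality gives $z_{nl}\ge\pi(|n|+|l|)$. All terms with $n+l$ odd are therefore positive, and those with $(n,l)=(\pm1,0)$ contribute more than $0.026$. The negative terms are bounded as follows.

- The terms $(0,\pm2)$ are outweighed by $(0,\pm1)$.
- The other six terms with $|n|+|l|=2$ have total magnitude at most $6\mathcal K(2\pi)<0.021$.
- The rest have total magnitude at most $\sum_{k=4,6,\dots}4k\,\mathcal K(k\pi)<0.0003$. Here we used $\mathcal K(z)<zK_{3/2}(z)=\sqrt{\pi z/2}\,(1+1/z)e^{-z}$.

The sum is positive. Hence $J$ is already decreasing at $M=\pi\Lambda$, and $M_i<\pi\Lambda$ at $b=0$.

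**2. Dependence on the field.** Since $b\,\partial_b\varphi=D\varphi$,

$$
b\,\partial_bJ'(x)=-x^{1/2}\int_0^\infty\frac{ds}s\,(D\varphi)\,\Theta\,e^{-sx}\left(\tfrac32-sx\right).
$$

For $b>0$, Eq. (A1) shows that $D\varphi/s^2$ is strictly decreasing. By Eq. (2), $s^{-1}e^{\pi^2\Lambda^2s}\,\Theta$ is also decreasing. The positive weight multiplying $\frac32-sx$ is therefore $s^2e^{-(x+\pi^2\Lambda^2)s}$ times a decreasing function.

The mean of $s$ under this weight is thus less than $3/(x+\pi^2\Lambda^2)$. It follows that $\partial_bJ'(x)<0$ for $x\le\pi^2\Lambda^2$.

The maximum of $J$ is nondegenerate, so the implicit function theorem gives

$$
\frac{dM_i^2}{db}=-\frac{\partial_bJ'}{J''}<0
$$

whenever $b>0$ and $M_i\le\pi\Lambda$. By step 1, $M_i$ starts below $\pi\Lambda$. It therefore stays below this value and decreases strictly for all $b$. ∎
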